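\documentclass{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Maximum number of phase transitions in annealed random lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional lattice gas with infinite-range attraction and annealed nearest-neighbor interactions taking $M$ arbitrary values is considered. Its equation of state is obtained in explicit parametric form. By continuing the chemical potential to the complex plane, it is proved that no isotherm has more than $\nu$ first-order transitions and that no more than $\nu+1$ phases can coexist. Here $\nu=M+1$ if some bonds are repulsive and none vanishes, and $\nu=M$ otherwise. These bounds hold at all temperatures and for all strengths of the attraction. The first is attained by every distribution, and the second by suitably chosen couplings at positive temperature. For $M=2$ they establish the limit of three transitions reported by Vieira and Gon\c{c}alves, and they exclude quintuple points.
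\end{abstract}

A one-dimensional lattice gas \cite{lee52} can be made to condense by adding a weak attraction of infinite range \cite{lebowitz66}. When the short-range part of the potential is repulsive, condensation may take place in two stages \cite{hemmer70,nagle70}. Further stages appear when the potential has more structure, as seen in simulations of fluids with two soft cores \cite{buldyrev03}. The number of such transitions is usually easy to find in the ground state. At positive temperature it depends on the global shape of the free energy, and it is normally found by inspecting isotherms.

Disorder is another source of multiple transitions. Vieira and Gon\c{c}alves \cite{vg} used the method of Thorpe and Beeman \cite{thorpe76} to solve the model
\begin{equation}
H=-4\sum_{j=1}^{N}\kappa_jn_jn_{j+1}-\frac{4I}{N}\sum_{i,j=1}^{N}n_in_j,\qquad n_j\in\{0,1\},
\label{ham}
\end{equation}
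with annealed couplings $\kappa_j$. Their solution involves an effective interaction determined by an implicit equation. For bimodal distributions they classified the ground states and computed phase diagrams for several choices of the parameters. They found triple and quadruple points, and concluded that there are at most three transitions at a given temperature. Related Ising chains were studied in Refs.~\cite{paladin94,vgising}.

At positive temperature that conclusion rests on examples, and it does not follow from the ground state. The diagrams of Ref.~\cite{vg} show that heating can split one transition into two. They also contain coexistence ``bubbles'', which exist only in an intermediate range of temperatures. To my knowledge neither a proof for two bond values nor a sharp bound for more values has been given.

The purpose of this paper is to settle the question for every distribution with finite support. Let $I>0$, and let the couplings take the distinct values $J_1,\dots,J_M$ with concentrations $q_k>0$. Suppose that $M_+$ of these values are positive and $M_-$ are negative, and define
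\begin{equation}
\nu=M_++M_-+
\begin{cases}
1&\text{if some }J_k\le0,\\
0&\text{otherwise.}
\end{cases}
\label{nu}
\end{equation}
It will be shown that $\nu$ is the exact maximum of the number of transitions on an isotherm, and that $\nu+1$ is the exact maximum of the number of coexisting phases. The proof follows the curves on which the analytically continued chemical potential stays real. This device is classical in function theory; see for instance Refs.~\cite{sheil89,biane97}. Merely counting the poles at which such curves can end would allow two transitions for each repulsive value. The sharp result needs an additional monotonicity property, given in Lemma~\ref{axis}.

The paper is organized as follows. The equation of state is derived in Sec.~\ref{state}, and the upper bounds are proved in Sec.~\ref{bound}. Their sharpness and the bimodal cases are discussed in Sec.~\ref{low}, and Sec.~\ref{concl} contains the conclusions. Lemma~\ref{axis} is proved in Appendix A, and the low-temperature analysis is carried out in Appendix B. No numerical results are used.

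\section{Equation of state in the annealed limit.}
\label{state}

Consider a ring with $N_k$ bonds of strength $J_k$, where $N_k/N\to q_k$. The partition function is averaged over all arrangements of these bonds. This removes the entropy of mixing, as prescribed in Ref.~\cite{vg}. At fixed density $\rho$ the long-range energy is a constant, so the free energy per site is
\begin{equation}
W(\rho)=\tilde f(\rho)-4I\rho^2,
\end{equation}
where $\tilde f$ refers to the system with $I=0$.

The \emph{phases} at chemical potential $\mu$ are the global minimizers of $W(\rho)-\mu\rho$. A \emph{transition} is a value of $\mu$ with more than one phase. This is the Maxwell construction used in Ref.~\cite{vg}.

To calculate $\tilde f$, let $\pi_k(\alpha)$ be the fraction of all bonds that are of type $k$ and have their ends in the state $\alpha\in\{00,01,10,11\}$. Put $\pi(\alpha)=\sum_k\pi_k(\alpha)$. The constraints are
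\begin{equation}
\sum_\alpha\pi_k(\alpha)=q_k,\qquad \pi(01)=\pi(10)=\rho-\pi(11).
\label{constr}
\end{equation}
There are $\frac Nr\binom{m-1}{r-1}\binom{N-m-1}{r-1}$ configurations of $m$ particles in $r$ clusters. Up to polynomial factors this number is
\[
\exp N\Big[-\sum_\alpha\pi(\alpha)\ln\pi(\alpha)-S(\rho)\Big],\qquad
S(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho).
\]
For each configuration, the ways of distributing the bond types among the four states are counted by multinomial coefficients. Dividing by the total number of arrangements and keeping the largest of polynomially many terms, one finds
\begin{equation}
\beta\tilde f(\rho)=S(\rho)+\min_{\pi}\sum_{k,\alpha}\pi_k(\alpha)\ln\frac{\pi_k(\alpha)}{q_ku_k(\alpha)}.
\end{equation}
Here $\beta=1/k_BT$, $u_k(11)=a_k\equiv e^{4\beta J_k}$, and $u_k(\alpha)=1$ for the other three states.

For $s>0$ define $D_k(s)=1+2s+a_ks^2$, and let $|\alpha|$ be the number of particles in $\alpha$. Since relative entropy is nonnegative, the sum to be minimized is at least $2\rho\ln s-\sum_kq_k\ln D_k$. Equality holds for $\pi_k(\alpha)=q_ku_k(\alpha)s^{|\alpha|}/D_k$, and this choice satisfies Eq.~(\ref{constr}) when
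\begin{equation}
\rho=\sum_{k=1}^Mq_k\frac{s+a_ks^2}{D_k(s)}.
\label{rho}
\end{equation}
The right-hand side increases from $0$ to $1$ with $s$. Therefore
\begin{equation}
\beta\tilde f(\rho)=S(\rho)+\sup_{s>0}\Big[2\rho\ln s-\sum_kq_k\ln D_k(s)\Big].
\label{free}
\end{equation}
With $\lambda\equiv8\beta I$, the chemical potential $\mu=W'$ and the pressure $P=\rho\mu-W$ are, before the Maxwell construction,
\begin{align}
\beta\mu&=2\ln s+\ln\frac{1-\rho}{\rho}-\lambda\rho,\label{mu}\\
\beta P&=\sum_kq_k\ln D_k(s)+\ln(1-\rho)-\tfrac12\lambda\rho^2.\label{press}
\end{align}

Equations (\ref{rho}), (\ref{mu}) and (\ref{press}) give every isotherm explicitly. They are a parametrization of the solution of Ref.~\cite{vg}. The effective interaction $K$ and the pair correlation $\epsilon=\pi(11)$ used there satisfy
\[
e^{4K}=\frac{\sum_kq_ka_k/D_k}{\sum_kq_k/D_k},\qquad
1-\epsilon\,(1-a_ke^{-4K})=\frac{D_k}{1+2s+e^{4K}s^2},
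\]
and substitution turns the pressure given there into Eq.~(\ref{press}).

\section{Number of transitions at arbitrary temperature.}
\label{bound}

A connected component of the set $\{\rho:W''(\rho)<0\}$ will be called an \emph{unstable interval}.

\begin{theorem}
\label{main}
For every $T>0$ and $I>0$ there are at most $\nu$ unstable intervals. Consequently, if an isotherm has $r$ transitions, at which $k_1,\dots,k_r$ phases coexist, then
\begin{equation}
\sum_{i=1}^r(k_i-1)\le\nu.
\label{rule}
\end{equation}
In particular, there are at most $\nu$ transitions, and at most $\nu+1$ phases coexist.
\end{theorem}

The second statement follows from the first. By Eq.~(\ref{mu}), $W'$ tends to $-\infty$ at $\rho=0$ and to $+\infty$ at $\rho=1$. Every phase is thus an interior point, with $W'=\mu$ and $W''\ge0$. Between two coexisting phases $W'$ is not constant, so it decreases somewhere. A whole unstable interval therefore lies between them. Since equilibrium densities are nondecreasing in $\mu$, different pairs of consecutive coexisting phases enclose different unstable intervals. This gives Eq.~(\ref{rule}).

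The rest of this section proves the first statement.

\subsection{Continuation to the complex plane.}

Put $\zeta=1+1/s\in(1,\infty)$ and $b_k=1-a_k<1$. The density of holes and the chemical potential become
\begin{align}
h(\zeta)&\equiv1-\rho=\zeta(\zeta-1)\sum_k\frac{q_k}{\zeta^2-b_k},\label{h}\\
\Psi(\zeta)&\equiv\beta\mu+\lambda=\ln\frac{h}{1-h}+\lambda h-2\ln(\zeta-1).\label{psi}
\end{align}
For complex $\zeta$,
\begin{equation}
\im h=\im\zeta\,\sum_kq_k\frac{|\zeta|^2-b_k(2\re\zeta-1)}{|\zeta^2-b_k|^2}.
\end{equation}
When $\re\zeta\ge1$ each numerator exceeds $|\zeta-1|^2$. Hence $h'>0$ on $[1,\infty)$, and
\begin{equation}
\im h>0\quad\text{if}\quad\re\zeta\ge1\ \text{and}\ \im\zeta>0.
\label{pos}
\end{equation}
Differentiation gives
\begin{equation}
\Psi'=h'(\lambda-F),\qquad\beta W''=F-\lambda,\qquad
F\equiv\frac{2}{(\zeta-1)h'}-\frac1{h(1-h)}.
\label{F}
\end{equation}
The function $F$ is rational and independent of $\lambda$, and it tends to $+\infty$ at both ends of $(1,\infty)$. The unstable intervals correspond to the intervals on which $\Psi$ increases with $\zeta$.

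The poles of $h$ are the points $p=\pm\sqrt{b_k}$, and they are all simple. The residue is $q_k(p-1)/2$ if $p\ne0$ and $-q_k$ if $p=0$, so its real part is always negative. Let $Q$ be the open first quadrant. It contains no poles, and the poles on its boundary are:
\begin{itemize}
\item $M_-$ poles in the real interval $(0,1)$;
\item $M_+$ poles on the positive imaginary axis;
\item a pole at the origin, if some $J_k=0$.
\end{itemize}

With principal values of the logarithms, $\Psi$ is holomorphic on the open set
\[
\Omega=\{\zeta:\ \im\zeta>0,\ h(\zeta)\text{ finite},\ \im h(\zeta)>0\}.
\]
It extends analytically across $(1,\infty)$, where it has the real values (\ref{psi}). The object to be studied is the level set
\[
Z=\{\zeta\in\Omega:\ \im\Psi(\zeta)=0\}.
\]

Call $\lambda$ \emph{regular} if the zeros of $\Psi'$ on $(1,\infty)$ are simple and $\Psi'$ has no zero on $Z$. All but countably many $\lambda$ are regular. To see this, note that $\Psi'=-2/(\zeta-1)\ne0$ at a zero of $h'$ in $\Omega$. The zeros of $\Psi'$ in question therefore solve $F(\zeta)=\lambda$. Except at the finitely many critical values of $F$, they are simple and locally analytic in $\lambda$. Along a branch of zeros in $\Omega$ one has $d(\im\Psi)/d\lambda=\im h>0$. The remaining exceptional pairs $(\lambda,\zeta)$ are thus isolated, and hence countable.

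It suffices to treat regular $\lambda$. Indeed, choose a point in each component of $\{F<\lambda\}$. If $\lambda$ is lowered slightly, these points remain in that set and remain separated, so the number of components does not decrease. From now on $\lambda$ is regular.

\subsection{Level curves.}

The zeros of $\Psi'$ on $(1,\infty)$ can be labeled
\[
\xi_1<\xi_1'<\xi_2<\xi_2'<\dots<\xi_n<\xi_n',
\]
where $n$ is the number of unstable intervals. The $\xi_j$ are local minima of $\Psi$ and the $\xi_j'$ are local maxima, so
\begin{equation}
\Psi(\xi_{j-1}')>\Psi(\xi_j).
\label{order}
\end{equation}
The set $Z$ is a disjoint union of smooth arcs, namely the maximal solutions of $d\zeta/d\tau=1/\Psi'(\zeta)$. Along each arc $\Psi$ is real and strictly monotonic. Exactly one arc leaves each $\xi_j$ and each $\xi_j'$, and it does so vertically. Along it $\Psi$ decreases in the first case and increases in the second.

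\begin{lemma}
\label{arcs}
(i) Followed in either direction, an arc of $Z$ converges to a pole of $h$ or to one of the points $\xi_j,\xi_j'$.

(ii) No arc contained in the closure of $Q$ joins two of the points $\xi_j,\xi_j'$.

(iii) At most one arc converges to a given pole $p$ with $\Psi\to-\infty$. An arc that converges to $p$ with $\Psi\to+\infty$ eventually satisfies $\re\zeta<\re p$.
\end{lemma}

\noindent\emph{Proof.} (i) Near $\zeta=1$ the function $\Psi+\ln(\zeta-1)$ is holomorphic and real on the real axis. Writing $\theta=\arg(\zeta-1)$, one has
\[
\im\Psi=-\theta+O(|\zeta-1|\sin\theta)<0.
\]
So $Z$ does not accumulate at $1$. Since $h=1-1/\zeta+O(\zeta^{-2})$, the same argument applied to $\Psi+\ln\zeta$ shows that $Z$ is bounded.

Let $\zeta_*\notin Z$ be a limit point of $Z$ that is not a pole. Then $\zeta_*\notin\Omega$, so $h(\zeta_*)$ is real. On $Z$,
\[
2\arg(\zeta-1)=\arg\frac h{1-h}+\lambda\im h<\pi+\lambda\im h.
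\]
Passing to the limit gives $\re\zeta_*\ge1$, and by Eq.~(\ref{pos}) $\zeta_*\in(1,\infty)$. Nonreal points at which $\Psi$ is real can accumulate there only if $\Psi'(\zeta_*)=0$.

An end of a maximal arc has no limit point in $Z$, because $\Psi$ is monotonic on the arc and locally invertible at every point of $Z$. Its limit set is therefore a connected subset of a finite set, that is, a single point.

(ii) Such an arc, together with a segment of $(1,\infty)$, would bound a Jordan domain contained in $Q$. The function $h$ is holomorphic on the closure of this domain. Since $\im h\ge0$ on the boundary, the minimum principle gives $\im h>0$ inside. Then $\im\Psi$ is harmonic inside and vanishes on the boundary. This makes $\Psi$ constant, which is impossible.

(iii) In the part of $\Omega$ near $p$,
\[
\Psi=\lambda h+i\pi-\ln(1-1/h)-2\ln(\zeta-1).
\]
The last two terms extend holomorphically to a neighborhood of $p$. Thus $\Psi$ agrees there with a function that has a simple pole at $p$, and such a function is one-to-one near $p$. This gives the first assertion. The second follows from $(\zeta-p)\Psi\to\lambda\,\mathrm{Res}_p\,h$, since the residue has negative real part. \hfill Q.E.D.

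\medskip
The decisive property concerns the points at which $Z$ meets the imaginary axis. It is proved in Appendix A.

\begin{lemma}
\label{axis}
Suppose that $ix_*\in Z$ and $\re\Psi'(ix_*)\ge0$. Then $\Psi(ix)<\Psi(ix_*)$ for every point $ix\in Z$ with $0<x<x_*$.
\end{lemma}

\subsection{Counting the curves.}

Let $\Gamma_j$ be the arc that starts at $\xi_j$, and $\Lambda_j$ the arc that starts at $\xi_j'$. Each is stopped when it first meets the imaginary axis, if it ever does. By Lemma~\ref{arcs}, each is a simple curve through $Q$ that ends either at a pole or at a point $ix\in Z$. These curves are pairwise disjoint, except that they may have a pole as a common endpoint.

\emph{Step 1. If $j\ge2$ and $\Gamma_j$ ends at $ix_*\in Z$, then $\Lambda_{j-1}$ ends at a pole in $(0,1)$.}

The curve $\Gamma_j$ arrives from the right with velocity $-1/\Psi'$, so $\re\Psi'(ix_*)\ge0$. It cuts off a bounded part of $Q$, in which $\Lambda_{j-1}$ starts and must remain. By Lemma~\ref{arcs}(iii), $\Lambda_{j-1}$ cannot end at a pole on the imaginary axis, the origin included. If it ended at a point $ix\in Z$, then $x<x_*$, and Eq.~(\ref{order}) would give
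\[
\Psi(ix)>\Psi(\xi_{j-1}')>\Psi(\xi_j)>\Psi(ix_*).
\]
This contradicts Lemma~\ref{axis}. Only the poles in $(0,1)$ remain.

\emph{Step 2. Call $\Gamma_j$ exceptional if it ends at the origin or at a point $ix\in Z$. At most one $\Gamma_j$ is exceptional.}

Suppose that $\Gamma_j$ is exceptional, and let $l<j$. If $\Gamma_j$ ends at a point of $Z$, then by Step 1 the curve $\Lambda_{j-1}$ separates $\Gamma_l$ from the imaginary axis. If $\Gamma_j$ ends at the origin, it separates $\Gamma_l$ from the rest of that axis. Moreover, $\Gamma_l$ cannot also end at the origin, by Lemma~\ref{arcs}(iii). In neither case is $\Gamma_l$ exceptional.

\emph{Step 3.} The curves $\Gamma_j$ that are not exceptional end at nonzero poles on the boundary of $Q$. These poles are distinct by Lemma~\ref{arcs}(iii). Hence
\[
n\le M_++M_-+1,
\]
which is the required bound when some $J_k\le0$.

\emph{Step 4.} Suppose finally that all $J_k>0$. If no curve is exceptional, then $n\le M$. Otherwise the exceptional curve ends at some $ix_*\in Z$, since the origin is not a pole. There are no real poles, so by Step 1 this curve is $\Gamma_1$. Now
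\[
0<\im h(ix_*)=x_*\sum_k\frac{q_k}{x_*^2+b_k}.
\]
At least one denominator is positive, so at least one pole $i\sqrt{-b_k}$ lies below $ix_*$. The curve $\Gamma_1$ separates this pole from $\Gamma_2,\dots,\Gamma_n$. Hence $n-1\le M-1$.

This completes the proof of Theorem~\ref{main}.

\section{Low temperatures and bimodal distributions.}
\label{low}

As shown in Appendix B, when $T\to0$ the function $\tilde f$ tends to a convex, piecewise linear function $e(\rho)$ with exactly $\nu$ segments. Their slopes and widths are as follows.
\begin{center}
\begin{tabular}{lcc}
&slope&width\\ \hline
one segment for each $J_k>0$&$-4J_k$&$q_k$\\
one segment if some $J_k\le0$&$0$&$\sum_{J_k=0}q_k+\frac12\sum_{J_k<0}q_k$\\
one segment for each $J_k<0$&$-8J_k$&$\frac12q_k$
\end{tabular}
\end{center}
Denote the slopes by $m_1<\dots<m_\nu$ and the corresponding widths by $w_j$. Put $r_0=0$, $r_j=w_1+\dots+w_j$ and $W_0(\rho)=e(\rho)-4I\rho^2$. Also define
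\begin{equation}
I_0=\min_{1\le j<\nu}\frac{m_{j+1}-m_j}{4(w_j+w_{j+1})},
\label{I0}
\end{equation}
with $I_0=\infty$ if $\nu=1$.

\begin{theorem}
\label{sharp}
(a) Fix the distribution and $I>0$. Consider the lower boundary of the convex hull of the points $(r_j,W_0(r_j))$, and suppose that each of these points is either a corner of it or lies strictly above it. Then, for all sufficiently small $T>0$, there is exactly one transition for each edge of that boundary, and there are no others. Each involves two phases, whose densities tend to the ends of the edge as $T\to0$. In particular, there are exactly $\nu$ transitions if $I<I_0$.

(b) Fix $I>0$, the concentrations $q_k$, and the signs and order of the $J_k$. For every sufficiently small $T>0$, the magnitudes of the $J_k$ can be chosen so that $\nu+1$ phases coexist.
\end{theorem}

The proof is given in Appendix B. Thus both bounds in Theorem~\ref{main} are attained. The number of transitions can grow upon heating, but it never exceeds the number found in the ground state for weak attraction.

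The consequences for a bimodal distribution are listed below. The two values are $J_A>J_B$, with concentrations $p$ and $1-p$.

\subsection{Case $J_A=0$.}

Here $\nu=2$ and $I_0=-2J_B$. There are at most two transitions at any temperature. Quadruple points are impossible, and an isotherm through a triple point has no other transition.

\subsection{Case $J_B<0<J_A$.}

Here $\nu=3$, with intermediate densities $p$ and $\frac12(1+p)$, and
\[
I_0=\min\{2J_A/(1+p),\,-2J_B/(1-p)\}.
\]
The bubbles found in Ref.~\cite{vg} can never supply a fourth transition, and there is no quintuple point. By Eq.~(\ref{rule}), two triple points cannot lie on the same isotherm.

\subsection{Case $J_B<J_A<0$.}

Again $\nu=3$, now with intermediate densities $\frac12$ and $\frac12(1+p)$, and
\[
I_0=\min\{-4J_A/(1+p),\,4(J_A-J_B)\}.
\]
The restrictions of the previous case apply. In both cases Theorem~\ref{sharp}(b) proves that quadruple points occur at positive temperature for suitable couplings.

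\subsection{Case $0\le J_B<J_A$.}

Here $\nu=2$ and $I_0=J_A-J_B$. For $I<I_0$ there are two transitions at low temperature, separated by a phase of density close to $p$. No repulsion is present in this case. The remark in Ref.~\cite{vg} that at most one transition occurs without competing interactions therefore does not extend to it.

\section{Conclusions.}
\label{concl}

For any finite distribution of annealed nearest-neighbor interactions, the maximum number of first-order transitions on an isotherm of model (\ref{ham}) was shown to be the number $\nu$ of Eq.~(\ref{nu}). It depends only on how many bond values are attractive, zero and repulsive. The maximum number of coexisting phases is $\nu+1$, so that multiple points of every order occur in this family of models. The bound on unstable intervals also gives the low-temperature phase diagram for all but finitely many values of $I$.

The results concern annealed bonds and the strictly infinite-range attraction of Eq.~(\ref{ham}). With an attraction of large but finite range, spatially separated phases could have different bond concentrations, and that problem is not treated here. Nor should a similar bound be expected for quenched bonds, since the quenched bimodal Ising chain already has infinitely many ground-state phases \cite{paladin94}.

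\section*{Appendix A. The chemical potential on the imaginary axis.}

Here Lemma~\ref{axis} is proved. Let $ix\in\Omega$. Then
\[
h(ix)=x(x+i)G(x),\qquad G(x)=\sum_k\frac{q_k}{x^2+b_k}>0.
\]
Define $R>0$ and $y$ by $R=x+y=1/(xG)$, so that
\[
h=\frac{x+i}{R},\qquad1-h=\frac{y-i}{R}.
\]
Write $x=\cot\phi$ and $y=\cot\eta$, with $0<\phi<\pi/2$ and $0<\eta<\pi-\phi$. Put
\[
X=1+x^2,\qquad Y=1+y^2,\qquad A=\pi+\phi-\eta>0.
\]
As a function of $x$ and $y$, the angle $A$ satisfies $\partial_xA=-1/X$ and $\partial_yA=1/Y$. The following identities will be used:
\begin{equation}
\frac{R}{\sqrt{XY}}=\sin(\phi+\eta),\qquad
\frac{x-y}{\sqrt{XY}}=\sin A,\qquad
\frac{1+xy}{\sqrt{XY}}=-\cos A.
\label{trig}
\end{equation}
Since $ix-1=\sqrt X\,e^{i(\pi/2+\phi)}$, Eq.~(\ref{psi}) becomes
\begin{equation}
\Psi(ix)=\frac{\lambda x}{R}-\frac12\ln(XY)+i\Big(\frac\lambda R-A\Big).
\label{onaxis}
\end{equation}
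Thus $ix\in Z$ exactly when $AR=\lambda$, and in that case
\begin{equation}
\Psi(ix)=C\equiv Ax-\tfrac12\ln(XY).
\end{equation}

\medskip\noindent\textbf{The hypothesis of the lemma implies $A>2$ at $x_*$.} Differentiating $R=1/(xG)$ and using Jensen's inequality gives
\[
1+y'=-\frac Rx+\frac2{G^2}\sum_k\frac{q_k}{(x^2+b_k)^2}\ge2-\frac Rx,
\]
that is,
\begin{equation}
y'\ge-y/x.
\label{jensen}
\end{equation}
At a point of $Z$, Eq.~(\ref{onaxis}) gives
\[
\re\Psi'(ix)=\frac d{dx}\im\Psi(ix)=-\frac1R\Big[A-\frac RX+\Big(A+\frac RY\Big)y'\Big].
\]
At $x_*$ the bracket is therefore nonpositive. Inserting Eq.~(\ref{jensen}) and multiplying by $x$, one obtains
\[
A(x-y)\le R\Big(\frac xX+\frac yY\Big)=\frac{R^2(1+xy)}{XY}.
\]
By Eq.~(\ref{trig}) this is
\[
A\sin A\le-\sin^2(\phi+\eta)\cos A.
\]
For $0<A\le\pi/2$ the left-hand side is positive and the right-hand side is not. For $\pi/2<A\le2$ the left-hand side is at least $\frac\pi2\sin2>1$, while the right-hand side is at most $1$. Hence $A>2$ at $x_*$.

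\medskip\noindent\textbf{Monotonicity of $C$.} Now regard $x>0$ and $y>-x$ as independent variables. At fixed $x$, the product $AR$ increases from $0$ to $\infty$ with $y$, with positive derivative
\[
\Delta\equiv A+R/Y.
\]
The equation $AR=\lambda$ thus defines a smooth curve $y=y_\lambda(x)$ for all $x>0$. This curve does not depend on the bond distribution, and it contains the pair $(x,y)$ associated with every point $ix\in Z$. Along it,
\[
\frac{dy_\lambda}{dx}=\frac{R/X-A}{\Delta},\qquad
\frac{dA}{dx}=-\frac A\Delta\Big(\frac1X+\frac1Y\Big)<0.
\]
It follows that $A>2$ on the whole part $0<x\le x_*$ of the curve. Furthermore,
\[
\frac{dC}{dx}=A-\frac{2x}X+\frac{x-y}Y\,\frac{dy_\lambda}{dx}.
\]
Multiplying by $\Delta$ and using Eq.~(\ref{trig}), one finds
\begin{align*}
\Delta\frac{dC}{dx}&=A^2+2A\Big(\frac yY-\frac xX\Big)-\frac{R^2}{XY}\\
&=A^2+2A\sin A\cos(\phi+\eta)-\sin^2(\phi+\eta)\\
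&\ge\big(A-|\cos(\phi+\eta)|\big)^2-1.
\end{align*}
The last expression is positive when $A>2$. Hence $C$ is strictly increasing on $(0,x_*]$, which proves Lemma~\ref{axis}.

\section*{Appendix B. Ground states and low-temperature phases.}

Here Theorem~\ref{sharp} is proved. The function $D_k$ lies between $\max\{1,s,a_ks^2\}$ and four times that value, and $0\le S\le\ln2$. With $t=k_BT\ln s$, Eq.~(\ref{free}) therefore gives
\begin{equation}
|W(\rho)-W_0(\rho)|\le k_BT\ln4,
\label{unif}
\end{equation}
where $W_0=e-4I\rho^2$ and
\[
e(\rho)=\sup_t\Big[2\rho t-\sum_kq_k\max\{0,t,2t+4J_k\}\Big].
\]
For $J_k\ge0$ the $k$th term of the sum has one kink, at $t=-2J_k$, where its slope jumps by $2q_k$. For $J_k<0$ it has kinks at $t=0$ and $t=-4J_k$, each with jump $q_k$. A kink at $t$ produces a segment of $e$ with slope $2t$ and width equal to half the total jump. This gives the table of Sec.~\ref{low}.

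On $[r_{j-1},r_j]$ the function $W_0$ exceeds its chord by $4I(\rho-r_{j-1})(r_j-\rho)$. The slope of that chord is
\begin{equation}
c_j=m_j-4I(r_{j-1}+r_j).
\label{chord}
\end{equation}
Take $0<\varepsilon<\frac12\min_jw_j$ and put $B_j=[r_j-\varepsilon,r_j+\varepsilon]\cap[0,1]$. By Eq.~(\ref{unif}), if $k_BT\ln4<2I\varepsilon^2$, then every phase at every $\mu$ lies in one of the $B_j$.

\medskip\noindent\textbf{Proof of (a).} In what follows $\varepsilon$ is chosen small first, and then $T$.

Second differences of $W_0$ are negative within each gap between consecutive $B_j$. For $0<j<\nu$, the second difference centered at $r_j$ with step $\varepsilon$ is
\[
(m_{j+1}-m_j)\varepsilon-8I\varepsilon^2>0.
\]
By Eq.~(\ref{unif}) the same signs hold for $W$. Thus each of the $\nu$ gaps contains a point with $W''<0$, and these points are separated by points with $W''>0$. They belong to $\nu$ different unstable intervals, and by Theorem~\ref{main} there are no others. No $B_j$ can then contain a whole unstable interval. Hence each $B_j$ contains at most one phase at any given $\mu$.

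If $(r_j,W_0(r_j))$ lies strictly above the lower boundary of the hull, then throughout $B_j$ the function $W$ lies strictly above one of its chords. Such a $B_j$ contains no phase. If the point is a corner, choose $\mu$ so that $r_j$ is the only minimizer of $W_0-\mu\rho$. By Eq.~(\ref{unif}), the phase at this $\mu$ lies in $B_j$ and is unique.

Equilibrium densities are nondecreasing in $\mu$. As $\mu$ increases, the system therefore visits the sets $B_j$ of the corners in order, and each passage from one to the next is a single transition with two phases. Since $\varepsilon$ is arbitrarily small, their densities have the stated limits. Finally, $I<I_0$ is equivalent to $c_1<\dots<c_\nu$, in which case all $\nu+1$ points are corners.

\medskip\noindent\textbf{Proof of (b).} The prescribed concentrations, signs and order fix the $w_j$ and $r_j$. Let $d=\frac12I\min_jw_j$. For $\delta\in[-d,d]^\nu$ set
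\[
m_j=\mu+4I(r_{j-1}+r_j)+\delta_j.
\]
If some $J_k\le0$, choose $\mu=\mu(\delta)$ so that the slope of the segment in the middle row of the table is zero. Otherwise take $\mu=-9I$. The $m_j$ are then strictly increasing and have the required signs. They define couplings $J_k$ of the prescribed signs and order, which depend continuously on $\delta$.

By Eq.~(\ref{chord}), the function $W_0-\mu\rho$ changes by $w_j\delta_j$ between $r_{j-1}$ and $r_j$. Its Lipschitz constant in $\rho$ is bounded uniformly in $\delta$. Define the continuous functions
\[
\omega_j(\delta)=\min_{\rho\in B_j}\,[W(\rho)-\mu\rho].
\]
Then, uniformly on the cube,
\[
\omega_j-\omega_{j-1}=w_j\delta_j+O(\varepsilon+k_BT),\qquad j=1,\dots,\nu.
\]
For small $\varepsilon$ and $T$, the $j$th difference is negative on the face $\delta_j=-d$ and positive on the face $\delta_j=d$.

By the Poincar\'e--Miranda theorem \cite{miranda40}, $\nu$ continuous functions on a cube with this sign property have a common zero. At that zero $\omega_0=\dots=\omega_\nu$. Since all global minimizers lie in the sets $B_j$, each of these $\nu+1$ disjoint sets contains a phase. This completes the proof.

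\end{document}
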